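\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\mE{{\mathscr E}}
\def\fH{{\mathfrak H}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\bF{{\mathbf F}}
\def\bul{\smallskip\noindent$\bullet$\ \ }
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}\ \ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\title{On sharp stability of determination of a Riemann surface from its DN-map without assumptions on topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a bordered Riemann surface with DN-map $\Lambda$. Let $M'$ be an oriented surface of any genus, with the same boundary, whose DN-map obeys $\Lambda'\leqslant(1+t)\Lambda$. We show that, after a set of area $O(t)$ is removed, $M$ embeds into $M'$ with dilatation $1+O(t)$. Under this embedding, the harmonic extension to $M'$ of the trace of any holomorphic immersion of $M$ is close to that immersion. If $M'$ has $k$ extra handles and $kt$ is small, one can remove instead at most $2k$ disjoint discs, whose radii add up to $O(\sqrt{kt})$ in each unit hyperbolic ball. The constants do not depend on $M'$. The order of the dilatation, the order of the radii and the range of $k$ are sharp.
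\end{abstract}

\noindent{\bf Key words:} electric impedance tomography of surfaces, Dirichlet-to-Neumann map, stability, change of topology, quasiconformal embeddings.

\noindent{\bf MSC:} 35R30, 30F15, 30F60, 30C62.

\section{Introduction}

\subsubsection*{Statement}

\bul A {\it surface} in this paper is a smooth compact connected oriented two-dimensional Riemannian manifold. All surfaces have the same boundary, an oriented circle $\Gamma$ with a given length element. The {\it DN-map} $\Lambda$ of a surface $M$ sends $f\in C^\infty(\Gamma)$ to the outer normal derivative of its harmonic extension. The form $(\Lambda f,f)$ is the Dirichlet integral of this extension. So $\Lambda$ depends only on the conformal structure, and we treat surfaces as bordered Riemann surfaces.

\bul Lassas and Uhlmann \cite{LU} proved that $\Lambda$ determines $M$ up to a conformal map fixing $\Gamma$; see also \cite{B,HM}. Stability was established by Belishev and Korikov \cite{BK1} under the assumption $\gen M'=\gen M$. They showed that, as $\|\Lambda'-\Lambda\|_{H^1\to L_2}\to0$, each holomorphic immersion $\mE:M\to\mathbb C^n$ has a counterpart on $M'$ whose image tends to $\mE(M)$ in the Hausdorff distance. They also asked for a power rate. Under the same assumption, they proved in \cite{BK2} that the Teichm\"uller distance $d_T(M,M')$ tends to zero, and Korikov \cite{K2} obtained the bound $d_T\leqslant C\|\Lambda'-\Lambda\|_{H^1\to L_2}$.

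The genera were assumed equal because attaching a small handle changes $\Lambda$ arbitrarily little \cite{K1}. Korikov \cite{K3,K4} asked whether, conversely, all extra handles of $M'$ must be cut off by short geodesics when $\Lambda'$ is close to $\Lambda$. For $M'$ of fixed genus, he proved by compactness that at least one closed geodesic on the double of $M'$ becomes short. That argument gives no rate and does not compare the rest of $M'$ with $M$.

Here we drop the assumption on the genus and find the sharp form of stability.

\subsubsection*{Comparison of surfaces}

\bul Fix $M$. We write $M'\in\mathbb M_t$, $t>0$, if the DN-map of the surface $M'$ obeys
\begin{equation}\label{hyp}
(\Lambda'f,f)\leqslant(1+t)\,(\Lambda f,f),\qquad f\in C^\infty(\Gamma;\mathbb R).
\end{equation}
This one-sided condition holds with $t=C\|\Lambda'-\Lambda\|_{H^{1/2}\to H^{-1/2}}$. By symmetry and interpolation, the latter norm is at most $\|\Lambda'-\Lambda\|_{H^1\to L_2}$. Nothing else is assumed about $M'$. Put
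$$k:=\gen M'-\gen M .$$

\bul Distances, discs and areas in $\inte M$ refer to its complete hyperbolic metric. For a set $S$, and for a family of discs $D_j$ of radii $r_j$, put
$$\ar S:=\sup_B\,{\rm area}(S\cap B),\qquad \rad\{D_j\}:=\sup_B\sum_{D_j\cap B\ne\varnothing}r_j,$$
where $B$ runs over the balls of radius 1. The dilatation of a quasiconformal map $\beta$ is denoted by $K(\beta)$. We put $d_T(M,M'):=\frac12\inf\log K(\beta)$, the infimum being over the quasiconformal homeomorphisms $M\to M'$ that are the identity on $\Gamma$.

Let $\fH(M)$ be the space of holomorphic functions that are smooth up to $\Gamma$. For a function or a vector function $h$ on $M$, let $\hat h$ be the {\it harmonic} function on $M'$ that equals $h$ on $\Gamma$. The $L_2$-norm of a 1-form $\alpha$ over a set $S$ is written $\|\alpha\|_S$. The letters $c,C$ denote positive constants that depend only on $M$, unless another dependence is stated.

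\subsubsection*{Main results}

\begin{theorem}\label{T1}
Let $M'\in\mathbb M_t$, where $t\leqslant c$ and $kt\leqslant c$. Then $k\geqslant0$. There are disjoint closed discs $D_1,\dots,D_N\subset\inte M$ and a quasiconformal embedding $\beta:M\setminus\bigcup\inte D_j\to M'$, equal to the identity on $\Gamma$, such that
\begin{equation}\label{main}
N\leqslant2k,\qquad \rad\{D_j\}\leqslant C\sqrt{kt},\qquad K(\beta)\leqslant1+Ct .
\end{equation}
None of the curves $\beta(\partial D_j)$ bounds a disc in $M'$.
\end{theorem}

If the removed set is measured by its area, no restriction on $k$ is needed.

\begin{theorem}\label{T2}
Let $t\leqslant c$, and let $M'\in\mathbb M_t$ have any genus. There are an open set $\Omega\subset\inte M$ and a quasiconformal embedding $\beta:\Omega\to M'$, which extends continuously to $\Gamma$ as the identity, such that
$$\ar(\inte M\setminus\Omega)\leqslant Ct,\qquad K(\beta)\leqslant1+Ct,$$
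and
\begin{equation}\label{main2}
\|d(\hat h\circ\beta-h)\|^2_\Omega+\|d\hat h\|^2_{M'\setminus\beta(\Omega)}\leqslant Ct\,\|dh\|^2,\qquad h\in\fH(M).
\end{equation}
Moreover, every holomorphic immersion $\mE:M\to\mathbb C^n$ satisfies
\begin{equation}\label{main3}
\|\hat\mE\circ\beta-\mE\|^2_{H^1(\Omega)}+{\rm Area}\,\hat\mE\big(M'\setminus\beta(\Omega)\big)\leqslant C_\mE\,t,
\end{equation}
where the Sobolev norm refers to the original smooth metric of $M$.
\end{theorem}

Neither the bound for the radii in Theorem \ref{T1} nor the range $kt\leqslant c$ can be improved, even if the norm of \cite{BK1} is used.

\begin{theorem}\label{T3}
Let $M$ be the unit disc and let $C_0>0$. There is $c>0$ with the following property. For all $k\geqslant1$ and $t\leqslant c$ there is $M'\in\mathbb M_t$ of genus $k$, with $\|\Lambda'-\Lambda\|_{H^1\to L_2}\leqslant Ct$, such that
$$\rad\{D_j\}\geqslant c\min\{1,\sqrt{kt}\}$$
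whenever the complement of finitely many disjoint discs $D_j$ admits an embedding $\beta$ into $M'$ that fixes $\Gamma$ and has $K(\beta)\leqslant1+C_0t$.
\end{theorem}

For $k=0$ there are no discs. We then get the estimate of \cite{K2} in a weaker norm, in which it is two-sided; in particular, the order of $K(\beta)-1$ in (\ref{main}) is sharp. We also get the theorem of \cite{BK1} with a linear rate.

\begin{corollary}\label{C1}
Let $k=0$ and $t:=\|\Lambda'-\Lambda\|_{H^{1/2}\to H^{-1/2}}\leqslant c$. Then $ct\leqslant d_T(M,M')\leqslant Ct$. If $\mE$ is a holomorphic immersion of $M$ and $t\leqslant c_\mE$, then there is a holomorphic immersion $\mE'$ of $M'$ with $\sup_M|\mE'\circ\beta-\mE|\leqslant C_\mE t$, where $\beta$ is the map of Theorem \ref{T1}. Hence $d_H(\mE'(M'),\mE(M))\leqslant C_\mE t$.
\end{corollary}

For $k>0$ we get a quantitative answer to the question of \cite{K3,K4}.

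\begin{corollary}\label{C2}
Let $M'\in\mathbb M_t$, $k\geqslant1$ and $t\leqslant c^k$. Then $M'$ contains at most $2k$ disjoint annuli, of modulus at least $ck^{-1}\log(1/t)$, whose core curves are not contractible and cut off a neighborhood of $\Gamma$ homeomorphic to $M$ with holes. In the hyperbolic metric of the double of $M'$, each core is homotopic to a geodesic of length at most $Ck/\log(1/t)$.
\end{corollary}

\bul The plan of the proof is as follows. Harmonic extensions of holomorphic functions are almost holomorphic in the mean, whatever the genus of $M'$ (Section \ref{S2}). We glue the extensions of local coordinates of $M$ into a map $\Phi$ from a part of $M'$ to $M$, and cut its domain along short level curves (Section \ref{S3}). The inverse of $\Phi$ has a Beltrami coefficient that is small only in the mean. A duality argument shows that it is Teichm\"uller equivalent to a coefficient of size $O(t)$ (Section \ref{S4}). The genus enters the estimates through the area of a Gauss map, which controls the length of the cuts. This leads to Theorem \ref{T1} (Section \ref{S5}).

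Several ideas are borrowed. Functions with a single zero are used as coordinates in \cite{BK1}. For the disc, Lemma \ref{Llin} is a form of the known comparison between the Grunsky norm and the extremal dilatation \cite{Ku,Kr}. The inequality in the proof of Lemma \ref{Lsep} comes from the theory of the conformal barycenter \cite{DE}. Lemma \ref{Lgauss} resembles Ilmanen's local Gauss--Bonnet estimate \cite{I}. Merging of discs, the length--area method and Thomson's principle are classical. A related stability problem, for maps of degree one from a closed surface to the sphere, is studied in \cite{RW}. Standard facts on quasiconformal maps are taken from \cite{AIM}.

\section{Test functions}\label{S2}

\subsubsection*{Preliminaries}

\bul From now on $M'\in\mathbb M_t$ and $t\leqslant c$. On either surface, Stokes' theorem gives
$$\|\partial v\|^2-\|\bar\partial v\|^2=i\int_\Gamma v\,d\bar v,\qquad\text{while}\qquad\|\partial v\|^2+\|\bar\partial v\|^2=\|dv\|^2.$$
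Hence
\begin{equation}\label{zero}
\|dv\|^2=2\|\bar\partial v\|^2=2\|\partial v\|^2\qquad\text{if }v|_\Gamma=0 .
\end{equation}
Comparing the boundary integrals for $h$ and $\hat h$ and using (\ref{hyp}), we also get
\begin{equation}\label{dbar}
\|\bar\partial\hat h\|^2\leqslant\tfrac t2\|dh\|^2,\qquad\|d\hat h\|^2\leqslant2\|dh\|^2,\qquad h\in\fH(M).
\end{equation}
Expressions like $|dv|^2$ and $|dv||dw|$ on $M'$ are conformally invariant densities. Differentials of maps into $\inte M$ are measured in the hyperbolic metric of the target.

\bul The hyperbolic metric has positive injectivity radius. Near $\Gamma$, its length element is comparable to a smooth one divided by the distance to $\Gamma$. For a harmonic function $u$ on $M$, let $m_u(x)$ be the supremum of $|du|$ over the unit ball centered at $x$. By the mean value inequality, every measure $\lambda$ on $\inte M$ satisfies
\begin{equation}\label{carl}
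\int m_u^2\,d\lambda\leqslant C\|du\|^2\sup_B\lambda(B).
\end{equation}

\subsubsection*{Coordinates}

\bul Let $X\supset M$ be the double of $M$, with the reflection $x\mapsto x^*$. We fix the following functions, all holomorphic near $M$.

First, $w$ is a function with $dw\neq0$ on $M$ \cite{GN}.

Second, $\varpi$ is a proper holomorphic map of $M$ onto the closed unit disc \cite{A}. It extends meromorphically to $X$, and $d\varpi\ne0$ on $\Gamma$. Put $\varpi_{[z]}:=(\varpi-z)/(1-\bar z\varpi)$ for $|z|<1$, and $\varpi_a:=\varpi_{[\varpi(a)]}$ for $a\in\inte M$.

Third, let $M_1\ne X$ be a closed neighborhood of $M$, and let $p\in M$. By the theorems of Weierstrass \cite[26.5]{F} and Runge, there is a meromorphic function $\xi$ on $X$ that has no poles in $M_1$ and whose only zero in $M_1$ is a simple zero at $p$. For small $\varepsilon$ it maps $M_1\cap\{|\xi|<3\varepsilon\}$ biholomorphically onto a disc. Choose finitely many such pairs $(\xi_j,\varepsilon_j)$ so that the sets $M_1\cap\{|\xi_j|<\varepsilon_j\}$ cover $M$. Then $\Xi:=(\xi_j)_j$ is an embedding of $M$.

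\bul For $a\in\inte M$ choose $j$ with $|\xi_j(a)|<\varepsilon_j$, and put
$$h_a:=A\,\frac{\xi_j-\xi_j(a)}{\xi_j-\xi_j(a^*)}\quad\text{if $a$ lies in a fixed thin collar of $\Gamma$},\qquad h_a:=A(\xi_j-\xi_j(a))\quad\text{otherwise}.$$
In the first case, in a smooth metric of $X$, the quantity $|\xi_j(x)-\xi_j(a^*)|$ is comparable to the distance from $x\in M$ to $a^*$. Likewise, $|\xi_j(a)-\xi_j(a^*)|$ is comparable to the distance from $a$ to $\Gamma$. Denote $\Delta_a(r):=\{x\in M\,|\,|h_a(x)|<r\}$. For a large fixed $A$, we obtain the following properties.
\begin{enumerate}
\item[(H1)] The function $h_a$ is meromorphic on $X$, of degree at most $C$, and $|h_a|\leqslant C$ on $M$.
\item[(H2)] It maps $\Delta_a(6)\subset\inte M$ biholomorphically onto $\{|z|<6\}$, with uniform bi-Lipschitz constants. The diameter of $\Delta_a(6)$ is less than $1/100$. On this set $|\varpi_a|\leqslant1/100$, and $w$ is injective on the union of any two such sets that overlap.
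\item[(H3)] As $a\to p\in\Gamma$, we have $h_a\to A>6$ locally uniformly on $M\setminus\{p\}$.
\end{enumerate}

Choose a net $\mathcal N\subset\inte M$, with at most $C$ points in each unit ball, such that the sets $\Delta_a(1)$, $a\in\mathcal N$, cover $\inte M$. Below, the indices $a,b$ belong to $\mathcal N$. Let $\rho_a\in C_0^\infty(\Delta_a(2))$ be a partition of unity with uniformly bounded derivatives. We arrange that $\rho_o=1$ on $\Delta_o(1)$ for one index $o$.

Let $\cF_a$ consist of $\varpi_a$, $\varpi_a^2$, the components of $\Xi$, and all $h_b$ with $\dist(a,b)\leqslant R$. The constant $R\geqslant1$ is fixed in Lemma \ref{Lsep}. The number of the functions $\varphi\in\cF_a$, their degrees and their suprema on $M$ are at most $C$. Hence $\|d\varphi\|\leqslant C$ as well.

\bul The sets $U_a:=\{|\hat h_a|<4\}$ are relatively compact in $\inte M'$. By (H1) and (H3),
\begin{equation}\label{conv}
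\hat h_a\to A\quad\text{locally uniformly on }M'\setminus\{p\}\quad\text{as }a\to p\in\Gamma .
\end{equation}
So the family $\{U_a\}$ is locally finite in $\inte M'$. On $U_a$ define
\begin{gather*}
\Phi_a:=h_a^{-1}\circ\hat h_a,\qquad v_{a,\varphi}:=\hat\varphi-\varphi\circ\Phi_a,\qquad\psi_a:=\sum_{\varphi\in\cF_a}|v_{a,\varphi}|^2,\\
e_a:=|\bar\partial\hat h_a|^2+\psi_a|d\hat h_a|^2+\sum_{\varphi\in\cF_a}|dv_{a,\varphi}|^2 .
\end{gather*}

\begin{lemma}\label{Ldiv}
The estimate $\int_{U_a}e_a\leqslant Ct$ holds.
\end{lemma}
\begin{proof}
Write $h=h_a$ and fix $\varphi\in\cF_a$. For $|z|<6$, the function $q_z:=(\varphi-\varphi(h^{-1}z))/(h-z)$ belongs to $\fH(M)$ and depends holomorphically on $z$. For $|z|=5$ we have $\sup|q_z|+\|dq_z\|\leqslant C$. This is clear outside $\Delta_a(11/2)$ and follows from the Cauchy estimates inside. The function
$$R_z:=\hat\varphi-\varphi(h^{-1}z)-(\hat h-z)\,\hat q_z$$
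vanishes on $\Gamma$. By (\ref{dbar}) and the maximum principle, $\|\bar\partial R_z\|^2+\|\bar\partial(\hat hR_z)\|^2\leqslant Ct$ for $|z|=5$. Applying (\ref{zero}) to $R_z$ and to $\hat hR_z$, we get
$$\|dR_z\|^2+\|R_z\,d\hat h\|^2\leqslant Ct,\qquad|z|=5 .$$
The value of $v_{a,\varphi}$ at $x'\in U_a$ is $R_z(x')$ taken at $z=\hat h(x')$. Thus
$$v_{a,\varphi}=\frac1{2\pi i}\oint_{|z|=5}\frac{R_z\,dz}{z-\hat h},$$
and therefore
$$|dv_{a,\varphi}|+|v_{a,\varphi}\,d\hat h|\leqslant C\oint_{|z|=5}\big(|dR_z|+|R_z\,d\hat h|\big)\,|dz| .$$
It remains to take $L_2$-norms and to use (\ref{dbar}) for the first term of $e_a$.
\end{proof}

\subsubsection*{Families of discs}

\begin{lemma}\label{Ldisc}
Let $\{D_j\}$ be a locally finite family of closed discs with $\rad\{D_j\}\leqslant L\leqslant c$.

{\rm i.} It is covered by a locally finite family of disjoint closed discs that has no more members and obeys $\rad\leqslant CL$.

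{\rm ii.} There is a set $S$ with $\ar S\leqslant CL$ and with the following property. For each real harmonic $u\in C^\infty(M)$ there is $\tilde u\in C^\infty(\inte M)$, constant near every $D_j$, such that
\begin{equation}\label{flat}
|\tilde u-u|\leqslant CL\,m_u,\qquad|d\tilde u-du|\leqslant C(L+1_S)\,m_u .
\end{equation}
In particular, $\tilde u-u\in H^1_0(M)$.
\end{lemma}
\begin{proof}
i. Repeatedly replace two intersecting discs by a disc that contains both and whose radius is at most the sum of their radii. By induction, the original discs absorbed by any one new disc meet a common unit ball, so the new radius is at most $L$. Hence every compact set is affected by finitely many steps, and the limit family is the required one.

ii. Work in the coordinate $h_a=x+iy$. The discs that meet $\Delta_a(3)$ have projections of total length at most $CL$ on each axis. Choose smooth functions $g_1,g_2:\mathbb R\to[0,1]$ that vanish near these projections and equal 1 outside sets of length at most $CL$. The map
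$$P_a(x+iy):=\int_0^xg_1+i\int_0^yg_2$$
of $\Delta_a(3)$ into itself is constant near each of these discs. It is 1-Lipschitz and moves points by at most $CL$. Its differential is the identity outside a set of area at most $CL$. Let $S$ be the union of these exceptional sets, and put
$$\lambda_a:=\frac{\rho_a\circ P_a}{\sum_b\rho_b\circ P_b},\qquad\tilde u:=\sum_a\lambda_a\cdot(u\circ P_a).$$
The denominator is $1+O(L)$, and $\tilde u$ is constant near each disc. The second derivatives of $u$ in the charts are bounded by $Cm_u$. So (\ref{flat}) follows from
$$d\tilde u-du=\sum\lambda_a\,\big(d(u\circ P_a)-du\big)+\sum(u\circ P_a-u)\,d\lambda_a.$$
Finally, $m_u\to0$ at $\Gamma$, and $\tilde u$ has finite energy by (\ref{carl}).
\end{proof}

\section{The map $\Phi$}\label{S3}

\subsubsection*{Gluing}

\begin{lemma}\label{Lsep}
There is $R$ such that the following holds for all small $\epsilon$. If $x'\in U_a\cap U_b$ and $\psi_a(x'),\psi_b(x')\leqslant\epsilon^2$, then
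$$\dist(a,b)\leqslant R,\qquad\dist(\Phi_a(x'),\Phi_b(x'))\leqslant C\sqrt{\psi_a(x')}.$$
\end{lemma}
\begin{proof}
Put $s=|\varpi_a(b)|$. Up to constant unimodular factors, $\varpi_a=\zeta$ and $\varpi_b=(\zeta-s)/(1-s\zeta)$, where $|\zeta|=1$ on $\Gamma$. There we have
$$\Re\Big(\zeta-\frac{\zeta-s}{1-s\zeta}\Big)=\frac{2s\,(1-(\Re\zeta)^2)}{|1-s\zeta|^2}\geqslant\frac s4\,(1-\Re\zeta^2).$$
By the maximum principle, $|\hat\varpi_a|+|\hat\varpi_b|\geqslant\frac s4\big(1-|\widehat{\varpi_a^2}|\big)$ on $M'$. At $x'$, the three moduli in this inequality are at most $\frac1{100}+\epsilon$. Hence $s\leqslant1/2$.

So the points $x=\Phi_a(x')$ and $y=\Phi_b(x')$ have $\varpi$-images at a bounded hyperbolic distance from each other. In addition, $|\Xi(x)-\Xi(y)|\leqslant2\epsilon$. For small $\epsilon$, either both points lie in a fixed compact subset of $\inte M$, or both lie in a boundary half-disc on which $\varpi$ is injective. In either case $\dist(x,y)$ is bounded. This defines $R$; note that only the functions $\varpi_a,\varpi_a^2,\varpi_b,\Xi$ have been used.

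Now $h_b\in\cF_a$. Therefore $|h_b(x)-h_b(y)|=|v_{a,h_b}(x')|\leqslant\sqrt{\psi_a(x')}$, and (H2) completes the proof.
\end{proof}

\bul Fix a small $\epsilon$. Take a smooth $\eta:\mathbb R\to[0,1]$ that equals 1 on $[0,\epsilon^2/2]$ and 0 on $[\epsilon^2,\infty)$. The functions $\theta_b:=\rho_b(\Phi_b)\,\eta(\psi_b)$ belong to $C_0^\infty(U_b)$. Put
$$\Theta:=\sum\theta_b,\qquad V:=\{\Theta>1/4\},\qquad I=I(x'):=\{b\,|\,\theta_b(x')>0\},\qquad e:=\sum_{b\in I}e_b .$$
By Lemma \ref{Lsep}, the set $I$ has at most $C$ elements, and the points $\Phi_b(x')$, $b\in I$, are within $C\epsilon$ of each other. Define $\Phi(x')$ as the unique point near them such that
\begin{equation}\label{Phi}
w\circ\Phi=\sum\lambda_b\,w\circ\Phi_b,\qquad\lambda_b:=\theta_b/\Theta .
\end{equation}
This gives a smooth map $\Phi:V\to\inte M$. Denote $V_a:=\Phi^{-1}(\Delta_a(3))$.

\begin{lemma}\label{LPhi}
{\rm i.} We have $V_a\subset U_a$, and on $V_a$
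\begin{equation}\label{key}
|d(h_a\circ\Phi)-\partial\hat h_a|^2\leqslant Ce,\qquad|d\hat h_b|^2\leqslant C(|\partial\hat h_a|^2+e_b)\quad(b\in I).
\end{equation}

{\rm ii.} The estimates $\int_{V_a}(e+|\bar\partial\Phi|^2)\leqslant Ct$ and $\int_{V_a}|d\Phi|^2\leqslant C$ hold.

{\rm iii.} If $\Phi(x'_n)\to p\in\Gamma$, then $x_n'\to p$.
\end{lemma}
\begin{proof}
Let $x'\in V_a$. Put $z=h_a\circ\Phi$, and $z_b=h_a\circ\Phi_b$ for $b\in I$. Since $h_a\in\cF_b$, we have $\hat h_a-z_b=v_{b,h_a}$. Hence $|\hat h_a|<3+C\epsilon<4$, which gives the inclusion. The function $z_b$ is the composition of $\hat h_b$ with a bi-Lipschitz holomorphic map. Therefore
$$|dz_b-d\hat h_a|+|\bar\partial\hat h_a|+\sqrt{\psi_b}\,|d\hat h_a|\leqslant C\sqrt{e_b},\qquad|d\hat h_b|+|d\theta_b|\leqslant C(|\partial\hat h_a|+\sqrt{e_b}).$$

Let $W$ be $w\circ h_a^{-1}$, divided by its derivative at 0. By Koebe's theorem, $W'$, $1/W'$ and $W''$ are bounded on $\{|z|\leqslant5\}$. Formula (\ref{Phi}) reads $W(z)=\sum\lambda_bW(z_b)$. It gives $|z-\hat h_a|^2\leqslant C\max_I\psi_b$ and
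$$W'(z)\,dz-W'(\hat h_a)\,d\hat h_a=\sum\lambda_b\big(W'(z_b)\,dz_b-W'(\hat h_a)\,d\hat h_a\big)+\sum\big(W(z_b)-W(\hat h_a)\big)\,d\lambda_b .$$
The right-hand side is $O(\sqrt e)$, and so is $|z-\hat h_a||d\hat h_a|$. This proves (\ref{key}).

Only boundedly many indices $b$ occur in $I(x')$ as $x'$ runs over $V_a$. So ii follows from (\ref{key}), Lemma \ref{Ldiv} and (\ref{dbar}). Statement iii follows from $V_a\subset U_a$ and (\ref{conv}).
\end{proof}

\subsubsection*{The Gauss map}

Regard $\bF_a:=(\hat\varphi)_{\varphi\in\cF_a}$ as a harmonic map of $M'$ into a real space $\mathbb R^n$. The components of $\partial\bF_a$ are holomorphic 1-forms. They define a holomorphic map $\gamma_a:\inte M'\to\mathbb{CP}^{n-1}$, which extends across their common zeros. We use the Fubini--Study metric on the target, and write $k_+=\max\{k,0\}$.

\begin{lemma}\label{Lgauss}
The estimate $\int_{U_a}|d\gamma_a|^2\leqslant C(1+k_+)$ holds.
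\end{lemma}
\begin{proof}
\step1 Let $\mathbf n\in\mathbb R^n$ be a unit vector, and put $U=\mathbf n\cdot\bF_a$. The trace $U|_\Gamma$ is the restriction of a meromorphic function on $X$ of degree at most $C$. Indeed, it is a linear combination of the functions $\varphi(x)$ and $\overline{\varphi(x^*)}$. For almost all $\mathbf n$ the trace is not constant, and then its derivative has at most $C$ zeros on $\Gamma$, counted with multiplicities.

Add to $\partial U$ a small generic multiple of a holomorphic form that has no zeros on $M'$. The resulting form $\omega$ does not vanish on $\Gamma$. The real part of its value on the tangent vector of $\Gamma$ has at most $C$ zeros, by Rolle's theorem. So this value has winding number at most $C$. By the argument principle, $\omega$ has at most $C+2\gen M'$ zeros. By Hurwitz's theorem, the same bound holds for $\partial U$ in $\inte M'$.

\step2 Put $\ell_{\mathbf n}:=\log\big(|\mathbf n\cdot\partial\bF_a|/|\partial\bF_a|\big)\leqslant0$. Its distributional Laplacian is a sum of masses $2\pi$, placed at some of the zeros of $\partial U$, minus a fixed positive multiple of $|d\gamma_a|^2$.

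Let $\zeta=\zeta_0(\hat h_a)$, where $\zeta_0$ is a fixed cut-off function that equals 1 for $|z|\leqslant4$ and 0 for $|z|\geqslant5$. Since $\hat h_a$ is harmonic, $|\Delta\zeta|\leqslant C|d\hat h_a|^2$. Testing against $\zeta$ gives
$$\int\zeta\,|d\gamma_a|^2\leqslant C(1+k_+)+C\int|\ell_{\mathbf n}|\,|d\hat h_a|^2 .$$
A complex unit vector has real or imaginary part of length at least $1/\sqrt2$. Hence the mean of $|\ell_{\mathbf n}|$ over $\mathbf n$ is bounded, uniformly on $M'$. Averaging over $\mathbf n$ and using (\ref{dbar}) proves the lemma.
\end{proof}

\subsubsection*{Cutting}

\bul On $U_a$ put $\tau_a:=e_a/|d\bF_a|^2$. The density $e_a$ is a Hermitian form in $\partial\bF_a$, whose coefficients are smooth functions of $\bF_a$. So $\tau_a$ is a smooth function of $(\bF_a,\gamma_a)$, and
\begin{equation}\label{tau}
\tau_a\leqslant C,\qquad|d\tau_a|\leqslant C(|d\bF_a|+|d\gamma_a|),\qquad|d\bF_a|^2\leqslant C(|d\hat h_a|^2+e_a).
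\end{equation}
Choose $\rho_a^+\in C_0^\infty(\Delta_a(3))$ with values in $[0,1]$, equal to 1 on $\Delta_a(5/2)$, and with uniformly bounded derivatives. Define smooth functions on $V$ by
$$T_a^1:=\rho_a^+(\Phi)\,\psi_a,\qquad T_a^2:=\rho_a^+(\Phi)\,(\psi_a+\tau_a).$$

Let $\delta\ll\epsilon$ be a small constant that depends only on $M$; it is fixed in Section \ref{S5}. From now on, constants may depend on $\delta$, except in the expressions $C\delta$ and $C\delta^2$. Where $T_a^i>\delta^2$, one of $\psi_a,\tau_a$ exceeds $\delta^2/2$, so that $|d\bF_a|^2\leqslant Ce_a$. By Lemmas \ref{Ldiv} and \ref{LPhi},
\begin{equation}\label{bad}
\int_{\{T^i_a>\delta^2\}}\big(|d\bF_a|^2+|d\Phi|^2\big)\leqslant Ct,\qquad i=1,2 .
\end{equation}

\begin{lemma}\label{Lcut}
Put $L_1=t$ and $L_2=\sqrt{(1+k_+)t}$. Let $i\in\{1,2\}$ and $L_i\leqslant c$. There are an open set $G_i\subset V$ and a locally finite family of disjoint closed discs with $\rad\leqslant CL_i$ such that the following holds, where $Y_i$ is the complement of the discs in $\inte M$.

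{\rm i.} $\bigcap_a\{T_a^i\leqslant\delta^2\}\subset G_i\subset\bigcap_a\{T_a^i<2\delta^2\}$.

{\rm ii.} The boundary of $G_i$ in $\inte M'$ lies in $V$, and $\Phi$ maps it into the interiors of the discs. For $i=2$, the zeros of $d\bF_a$ in $V_a$ are also mapped there, for all $a$.

{\rm iii.} The map $\Phi:G_i\cap\Phi^{-1}(Y_i)\to Y_i$ is proper and has degree one.
\end{lemma}
\begin{proof}
\step1 We omit the index $i$. By (\ref{tau}), (\ref{bad}) and, for $i=2$, Lemma \ref{Lgauss} and the Cauchy--Schwarz inequality,
$$\int_{\{T_a>\delta^2\}}|dT_a|\,|d\Phi|\leqslant CL .$$
By the coarea formula, $T_a$ has a regular value $s_a\in(\delta^2,2\delta^2)$ such that $\int_{\{T_a=s_a\}}|d\Phi|\leqslant CL$. Put $G:=\bigcap_a\{T_a<s_a\}$. Then i holds.

\step2 Let $x'\in G$ and $x=\Phi(x')$. For every $b$ with $x\in\Delta_b(5/2)$ we have $\psi_b(x')<2\delta^2$. These indices include $I(x')$. By Lemma \ref{Lsep} and (\ref{Phi}), $\dist(\Phi_b(x'),x)\leqslant C\delta$ for all of them. Hence
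$$\Theta(x')\geqslant\sum\rho_b(x)-C\delta\geqslant1/2.$$
So the closure of $G$ in $\inte M'$ lies in $V$. Since $V_a\subset U_a$, the map $\Phi$ is proper on this closure.

The boundary of $G$ is contained in the union of the compact sets $\{T_a=s_a,\ \Theta\geqslant1/2\}$. Each of them is covered by finitely many disjoint arcs or circles of the level curve $\{T_a=s_a\}$. Cover the image of each such piece by an open disc, with radius slightly greater than the length of that image. For $i=2$, add arbitrarily small discs around the images of the finitely many zeros of $d\bF_a$ in $V_a$. Applying Lemma \ref{Ldisc},\,i to the closures of all these discs, we get ii and the properness in iii.

\step3 Since $Y$ is connected, it suffices to compute the degree at one point. Put $\Delta=\Delta_o(1/2)$. Suppose that either $\Phi(x')\in\Delta$, or else $\Phi_o(x')\in\Delta$ and $\psi_o(x')\leqslant\epsilon^2/2$. By Lemma \ref{Lsep} and the choice of $\rho_o$, we then have $I(x')=\{o\}$ and $\Phi(x')=\Phi_o(x')$.

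By Lemma \ref{Ldiv} and (\ref{bad}), the sets $\Phi_o(\{\psi_o>\epsilon^2/2\})$ and $\Delta\cap\Phi(V\setminus G)$ have area $O(t)$. So some regular value $x\in\Delta\cap Y$ of $\Phi_o$ has the same preimages under $\Phi_o$ and under $\Phi|_G$, and the two maps agree near these preimages. The degree of $\Phi_o$ is one, because $\hat h_o=h_o$ on $\Gamma$.
\end{proof}

\section{Closeness outside a set of small area}\label{S4}

\subsubsection*{Correction of the dilatation}

\bul For a Beltrami coefficient $\mu$ on $M$, let $M_\mu$ be $M$ with the conformal structure $|dz+\mu\,d\bar z|$. Let $\cD_\mu(u)$ be the Dirichlet integral of $u$ on $M_\mu$. For a quadratic differential $q$, put $\langle\mu,q\rangle:=\int\mu q\,dx\,dy$. If $u$ is real, then
$$\cD_\mu(u)=4\int\frac{|u_z-\bar\mu u_{\bar z}|^2}{1-|\mu|^2}\,dx\,dy.$$
Let $h=u+iu^*\in\fH(M)$ and $\cD:=\|du\|^2=\|du^*\|^2$. For $\|\mu\|_\infty\leqslant1/2$ we obtain
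\begin{equation}\label{var}
\begin{split}
\cD_\mu(u)&=\cD-2\Re\langle\mu,(dh)^2\rangle+O(\|\mu\,dh\|^2),\\
\cD_\mu(u^*)&=\cD+2\Re\langle\mu,(dh)^2\rangle+O(\|\mu\,dh\|^2).
\end{split}
\end{equation}

We use the following theorem of Hamilton and Krushkal \cite[Ch.~6]{G}. Consider the coefficients $\mu_0$ for which there is a conformal map $M_\mu\to M_{\mu_0}$ homotopic to the identity relative to $\Gamma$. Among them there is one of least norm, and it satisfies
\begin{equation}\label{HK}
\|\mu_0\|_\infty=\sup\{|\langle\mu_0,q\rangle|\ |\ q\text{ holomorphic in }\inte M,\ \|q\|_{L_1}\leqslant1\}.
\end{equation}

\begin{lemma}\label{Llin}
There is $\kappa\in(0,1/10)$, depending only on $M$, with the following property. Let $\|\mu\|_\infty\leqslant\kappa$, and let $\cD_\mu(u)\leqslant(1+s)\|du\|^2$ for all $u\in\Re\,\fH(M)$. Then there is a conformal map $f:M_\mu\to M_{\mu_0}$, equal to the identity on $\Gamma$, with $\|\mu_0\|_\infty\leqslant Cs$.
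\end{lemma}
\begin{proof}
\step1 Let $\mu_0$ be extremal and let $f$ be the corresponding map. The function $u_1=u\circ f^{-1}$ equals $u$ on $\Gamma$, and $\cD_{\mu_0}(u_1)=\cD_\mu(u)$. Hence
$$\cD^2=\Big(\int du_1\wedge du^*\Big)^2\leqslant\cD_{\mu_0}(u_1)\,\cD_{\mu_0}(u^*)\leqslant(1+s)\,\cD\,\cD_{\mu_0}(u^*).$$
Apply (\ref{var}) to all the functions $e^{i\vartheta}h$. We get $|\langle\mu_0,(dh)^2\rangle|\leqslant Cs_1\|dh\|^2$, where $s_1:=s+\|\mu_0\|_\infty^2$. By polarization, the same bound holds for $dh_1\,dh_2$, with $\|dh_1\|\|dh_2\|$ on the right. The identity
$$g\,(dh)^2=d(gh)\,dh-\tfrac12\,dg\,d(h^2)$$
then shows that
\begin{equation}\label{prod}
|\langle\mu_0,g\,(dh)^2\rangle|\leqslant Cs_1
\end{equation}
whenever $g,h\in\fH(M)$ have suprema and Dirichlet integrals at most $C$.

\step2 Let $q$ be holomorphic with $\|q\|_{L_1}\leqslant1$. Subtract from $q$ a combination, with bounded coefficients, of finitely many fixed differentials $g\,(dw)^2$, so as to cancel its jets at the zeros of $d\varpi$. By (\ref{prod}), the subtracted part contributes $O(s_1)$ to $\langle\mu_0,q\rangle$. What remains is $\phi\,(d\varpi)^2$ with $\phi$ holomorphic.

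The direct image under $\varpi$ of the sheaf of holomorphic functions is locally free over a slightly larger disc. Hence it is free \cite[30.4]{F}. Let $g_1,\dots,g_l$ be a basis, and write $\phi=\sum g_j\cdot(\phi_j\circ\varpi)$. Near the unit circle $\varpi$ is unramified, so there $|\phi_j(z)|\leqslant C\max_{\varpi^{-1}(z)}|\phi|$. By subharmonicity, $\|\phi_j\|_{L_1}\leqslant C$. The Bergman formula
$$\phi_j(\zeta)=\frac3\pi\int_{|z|<1}\frac{(1-|z|^2)^2}{(1-\bar z\zeta)^4}\,\phi_j(z)\,dx\,dy$$
now gives
$$\phi\,(d\varpi)^2=\frac3\pi\sum_j\int_{|z|<1}\phi_j(z)\,g_j\,(d\varpi_{[z]})^2\,dx\,dy .$$
The functions $\varpi_{[z]}$ have uniformly bounded suprema and Dirichlet integrals. So (\ref{prod}) yields $|\langle\mu_0,q\rangle|\leqslant Cs_1$.

By (\ref{HK}), $\|\mu_0\|_\infty\leqslant C(s+\|\mu_0\|_\infty^2)$. Since $\|\mu_0\|_\infty\leqslant\kappa$, it suffices to take $\kappa\leqslant1/(2C)$.
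\end{proof}

\begin{lemma}\label{Ldist}
In Lemma \ref{Llin}, assume also that $s\leqslant Ct$ and that $\int_B|\mu|^2\leqslant Ct$ for all unit balls $B$. Then:

{\rm i.} $\|d(h\circ f-h)\|^2\leqslant Ct\|dh\|^2$ for $h\in\fH(M)$;

{\rm ii.} $\ar f(S)\leqslant C(\ar S+t)$ for every measurable $S$;

{\rm iii.} the images of $N$ disjoint discs with $\rad\leqslant L\leqslant c$ are covered by $N$ discs with $\rad\leqslant C(L+\sqrt{Nt})$.
\end{lemma}
\begin{proof}
The Beltrami coefficient $\mu_f$ of $f:M\to M$ is $\mu+O(t)$. Put $v=h\circ f-h$. By (\ref{zero}),
$$\|\partial v\|=\|\bar\partial(h\circ f)\|\leqslant\|\mu_f\,dh\|+\tfrac12\|\partial v\|.$$
So i follows from (\ref{carl}).

Now take $h=h_a$. By Hardy's inequality, the integral of $|v|^2$ with respect to the hyperbolic area is $O(t)$. The maps $h_a\circ f$ are bounded and uniformly quasiregular, and hence equicontinuous in the charts. So $v$ is uniformly small on $\Delta_a(5)$. Thus $f$ moves every point by a small distance. On $\Delta_a(4)$, in the coordinate $h_a$, it has the form $z+v(z)$. Consequently,
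$${\rm area}\,f(S)\leqslant C\,{\rm area}\,S+C\|dv\|^2_S,\qquad S\subset\Delta_a(3),$$
which gives ii.

For a disc $D_j\subset\Delta_a(3)$, quasisymmetry gives $(\diam f(D_j))^2\leqslant C\,{\rm area}\,f(D_j)$. Therefore $\diam f(D_j)\leqslant C(r_j+\|dv\|_{D_j})$. Summation over $j$ and the Cauchy--Schwarz inequality prove iii.
\end{proof}

\subsubsection*{Energy estimates}

\bul Take $G_1$ and $Y_1$ from Lemma \ref{Lcut}. Put
$$Z:=\{x'\in G_1\,|\,|\bar\partial\Phi|\geqslant\kappa|\partial\Phi|\},\qquad\Omega_1:=Y_1\setminus\Phi(Z).$$
By properness, $\Omega_1$ is open. All preimages in $G_1$ of a point of $\Omega_1$ have positive Jacobian. Since the degree is one, there is exactly one such preimage. Thus $\Phi$ has a smooth inverse $\sigma_1:\Omega_1\to G_1$, whose Beltrami coefficient obeys $|\mu_1|<\kappa$. By Lemma \ref{LPhi},\,ii,
\begin{equation}\label{om}
\ar(\inte M\setminus\Omega_1)\leqslant Ct,\qquad\int_{B\cap\Omega_1}|\mu_1|^2\leqslant Ct,\qquad\int_{G_1\cap\Phi^{-1}(B\cap Y_1\setminus\Omega_1)}|d\Phi|^2\leqslant Ct
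\end{equation}
for all unit balls $B$. To get the last bound, write $|d\Phi|^2=2J+2|\bar\partial\Phi|^2$, where $J$ is the Jacobian. Because the degree is one, the integral of $J$ equals the area of $B\cap Y_1\setminus\Omega_1$.

\begin{lemma}\label{Len}
Let $\|\mu\|_\infty\leqslant\kappa$, and let $\mu=\mu_1$ on $\Omega_1$ outside a set with $\ar\leqslant Ct$. Then $\mu$ satisfies the assumptions of Lemmas \ref{Llin} and \ref{Ldist}, with $s=Ct$. Moreover,
\begin{equation}\label{en}
\|d(\hat u\circ\sigma_1-u)\|^2_{\Omega_1}+\|d\hat u\|^2_{M'\setminus\sigma_1(\Omega_1)}\leqslant Ct\|du\|^2,\qquad u\in\Re\,\fH(M).
\end{equation}
\end{lemma}
\begin{proof}
\step1 By (\ref{om}), $\int_B|\mu|^2\leqslant Ct$. So the remainders in (\ref{var}) are $O(t\cD)$, by (\ref{carl}).

Let $\tilde u^*$ be the function that Lemma \ref{Ldisc},\,ii assigns to $u^*$ and to the discs complementary to $Y_1$. Here $L=Ct$. Put $\alpha:=d(\tilde u^*\circ\Phi)$ on $G_1$, and $\alpha:=0$ elsewhere. By Lemma \ref{Lcut},\,ii, the form $\alpha$ is smooth and closed in $\inte M'$. From (\ref{carl}), (\ref{flat}) and (\ref{om}) we get
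\begin{equation}\label{al}
\|\alpha\|^2_{M'\setminus\sigma_1(\Omega_1)}\leqslant Ct\cD,\qquad\|\alpha\|^2=\cD_\mu(u^*)+O(t\cD).
\end{equation}

\step2 We claim that
\begin{equation}\label{pair}
\int_{M'}d\hat u\wedge\alpha=\cD .
\end{equation}
On $G_1$ write $\hat u=u\circ\Phi+v$. The first summand has finite energy, by (\ref{carl}) and Lemma \ref{LPhi},\,ii. Since the degree is one, it contributes $\int_Mdu\wedge d\tilde u^*=\int_Mdu\wedge du^*=\cD$.

For the second summand, take cut-off functions $\zeta_n$ on $M$ that pass from 0 to 1 in the layer between the distances $1/n$ and $2/n$ from $\Gamma$, in the smooth metric. Then
$$\int(\zeta_n\circ\Phi)\,dv\wedge\alpha=-\int v\,d(\zeta_n\circ\Phi)\wedge\alpha .$$
The layer is covered by $O(n)$ sets $\Delta_a(3)$. On each of them, $|d\zeta_n|\leqslant C$ and $m_u=O(1/n)$ in the hyperbolic metric, while $\int_{V_a}|d\Phi|^2\leqslant C$. By Lemma \ref{LPhi},\,iii, the supremum of $|v|$ over the preimage of the layer tends to zero. So the right-hand side tends to zero, and (\ref{pair}) follows.

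\step3 By (\ref{pair}) and (\ref{hyp}), $\cD^2\leqslant(1+t)\cD\|\alpha\|^2$. With (\ref{al}) and (\ref{var}), this gives $\Re\langle\mu,(dh)^2\rangle\geqslant-Ct\cD$. Replacing $h$ by $e^{i\vartheta}h$, we get $|\langle\mu,(dh)^2\rangle|\leqslant Ct\cD$. Hence both $\cD_\mu(u)$ and $\|\alpha\|^2$ are at most $(1+Ct)\cD$. The first assertion is proved.

Next, by (\ref{pair}),
$$\|{*d\hat u}-\alpha\|^2=\|d\hat u\|^2+\|\alpha\|^2-2\cD\leqslant Ct\cD .$$
Outside $\sigma_1(\Omega_1)$, combine this with (\ref{al}). On $\sigma_1(\Omega_1)$, pull it back by $\sigma_1$. Then $\alpha$ becomes $d\tilde u^*$, and $*$ becomes the Hodge star $*_1$ of the structure $\mu_1$. By (\ref{carl}), (\ref{flat}) and (\ref{om}), $\|d\tilde u^*-*_1du\|^2_{\Omega_1}\leqslant Ct\cD$. This proves (\ref{en}).
\end{proof}

\subsubsection*{Completing the proof of Theorem \ref{T2}}

\bul Extend $\mu_1$ by zero to a coefficient $\mu$ on $M$, and take $f$ from Lemma \ref{Llin}. Put $\Omega:=f(\Omega_1)$ and $\beta:=\sigma_1\circ f^{-1}$. The Beltrami coefficient of $\beta$ is $\mu_0$, so $K(\beta)\leqslant1+Ct$. The area bound follows from (\ref{om}) and Lemma \ref{Ldist},\,ii. The boundary behavior follows from Lemma \ref{LPhi},\,iii. Finally,
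$$\hat h\circ\beta-h=\big[(\hat h\circ\sigma_1-h)-(h\circ f-h)\big]\circ f^{-1}.$$
Dirichlet integrals are quasi-invariant, so (\ref{en}) and Lemma \ref{Ldist},\,i give (\ref{main2}).

\bul Let $h$ be a component of $\mE$, or let $h=w$. By (\ref{zero}) and (\ref{dbar}), the function $\widehat{hw}-\hat h\hat w$ has energy $O(t)$. Pull it back by $\beta$, and apply (\ref{main2}) to $h$, $w$ and $hw$. We get
$$\|(\hat h\circ\beta-h)\,dw+(\hat w\circ\beta-w)\,dh\|^2_\Omega=O(t).$$
Since $dw\ne0$ on $M$, the case $h=w$ gives $\|\hat w\circ\beta-w\|^2_{L_2(\Omega)}=O(t)$. The same bound for $h$ follows. The area of an image is bounded by the Dirichlet integral, so (\ref{main3}) holds. Theorem \ref{T2} is proved.

\section{Closeness outside discs}\label{S5}

In this section $t\leqslant c$ and $kt\leqslant c$. Take $G_2$, $Y_2$ and the corresponding discs from Lemma \ref{Lcut}. We may assume that their radii are less than $\delta$.

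\subsubsection*{The inverse of $\Phi$}

Call a point $x'\in V$ {\it regular} if
\begin{equation}\label{reg}
d\hat h_b\ne0,\qquad e_b\leqslant C\delta^2|d\hat h_b|^2
\end{equation}
at $x'$ for all $b\in I(x')$. By (\ref{key}), at a regular point of $V_a$ we have $\partial\hat h_a\ne0$ and
\begin{equation}\label{reg2}
|d(h_a\circ\Phi)-\partial\hat h_a|\leqslant C\delta\,|\partial\hat h_a| .
\end{equation}
So near a regular point, $\Phi$ is an orientation preserving diffeomorphism whose Beltrami coefficient is at most $C\delta$. We fix $\delta$ so small that this bound is less than $\kappa$, both here and for the constant in (\ref{reg}) that arises in Lemma \ref{Lfill}.

By (\ref{tau}), condition (\ref{reg}) holds wherever $\tau_b<2\delta^2$ and $d\bF_b\ne0$. Thus, by Lemma \ref{Lcut}, all points of $G_2$ that lie over the closure of $Y_2$ are regular. A proper, orientation preserving local diffeomorphism of degree one is bijective. Hence $\Phi$ has a smooth inverse $\sigma$ with values in $G_2$, defined near the closure of $Y_2$ in $\inte M$. By Lemma \ref{LPhi},\,iii, it extends continuously to $\Gamma$ as the identity.

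\subsubsection*{Filling the holes}

\begin{lemma}\label{Lfill}
Let $D$ be one of the discs, and suppose that $\sigma(\partial D)$ bounds a closed disc $D'\subset M'$. Then $D'\subset V$, all points of $D'$ are regular, and $\Phi$ maps $D'$ diffeomorphically onto $D$.
\end{lemma}
\begin{proof}
\step1 The connected set $\sigma(Y_2)$ accumulates at $\Gamma$, so it lies outside $D'$. Therefore $\sigma:\partial D\to\partial D'$ preserves the boundary orientations.

Let $x_0$ be the center of $D$, and put $\mathcal J:=\{b\,|\,D\subset\Delta_b(5/2)\}$. Fix $b\in\mathcal J$. On $\partial D'$ we have $\psi_b+\tau_b<2\delta^2$, and so (\ref{reg}) holds for $b$. By Lemma \ref{Lsep}, we also have $\dist(\Phi_b,x_0)\leqslant C\delta$ there.

By (\ref{reg2}), the value of $\partial\hat h_b$ on the tangent vector of $\partial D'$ has the same winding number as the tangent vector of the Jordan curve $h_b(\partial D)$. This number is 1. By the argument principle, $\partial\hat h_b$ has no zeros in $D'$.

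\step2 For $\varphi\in\cF_b$, the following holds on $\partial D'$:
$$|\hat\varphi-\varphi(x_0)|+\Big|\frac{\partial\hat\varphi}{\partial\hat h_b}-\frac{d\varphi}{dh_b}(x_0)\Big|+\Big|\frac{\partial\overline{\hat\varphi}}{\partial\hat h_b}\Big|\leqslant C\delta .$$
The three functions under the modulus signs are harmonic or holomorphic in $D'$. So the inequality holds throughout $D'$. Hence $D'\subset U_b$, and on $D'$ we have $\dist(\Phi_b,x_0)\leqslant C\delta$, $\psi_b\leqslant C\delta^2$ and (\ref{reg}).

This is true for all $b\in\mathcal J$, so $\Theta\geqslant1-C\delta$ on $D'$. By Lemma \ref{Lsep}, $I(x')\subset\mathcal J$ for $x'\in D'$. Thus all points of $D'$ are regular. The map $\Phi$ sends $D'$ into a small coordinate disc around $x_0$. It has positive Jacobian and maps $\partial D'$ homeomorphically onto $\partial D$. Counting preimages by degree, we see that it is a diffeomorphism onto $D$.
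\end{proof}

\subsubsection*{Completing the proof of Theorem \ref{T1}}

\bul Extend $\sigma$ to all the discs to which Lemma \ref{Lfill} applies. It remains an inverse of $\Phi$, and hence it remains injective.

Only finitely many discs are left. Otherwise they would accumulate at a point $p\in\Gamma$. By Lemma \ref{LPhi},\,iii, the image of the boundary of one of them would lie in a half-disc around $p$, and so would bound a disc. Denote the remaining discs by $D_1,\dots,D_N$.

The surface $M'$ is the union of $\sigma(M\setminus\bigcup\inte D_j)$ and a compact surface $\Sigma$, possibly empty or disconnected, attached along the $N$ boundary curves. No component of $\Sigma$ is closed or is a disc. Hence the Euler characteristics obey
$$\chi(M')=\chi(M)-N+\chi(\Sigma)\leqslant\chi(M)-N .$$
This means that $N\leqslant2k$. In particular, $k\geqslant0$. Also $\rad\{D_j\}\leqslant C\sqrt{kt}$, because there are no discs when $k=0$.

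\bul Let $\mu$ be the Beltrami coefficient of $\sigma$ on the domain of $\sigma$. Put $\mu=\mu_1$ on the rest of $\Omega_1$, and $\mu=0$ elsewhere. Then $\|\mu\|_\infty\leqslant\kappa$.

If $x\in\Omega_1$ and $\sigma(x)\ne\sigma_1(x)$, then $\sigma(x)\notin G_1$, and so $T_a^1(\sigma(x))>\delta^2$ for some $a$. By (\ref{bad}), these points $x$ form a set with $\ar\leqslant Ct$. Thus Lemma \ref{Len} applies to $\mu$.

Take $f$ from Lemma \ref{Llin}, and put $\beta:=\sigma\circ f^{-1}$. This map is the identity on $\Gamma$, and $K(\beta)\leqslant1+Ct$. By Lemmas \ref{Ldist},\,iii and \ref{Ldisc},\,i, the sets $f(D_j)$ are covered by at most $N$ disjoint discs with $\rad\leqslant C\sqrt{kt}$. Restrict $\beta$ to the complement of these discs.

Each new disc contains one of the sets $f(D_j)$. If the image of its boundary bounded a disc in $M'$, then $\sigma(\partial D_j)$ would lie in that disc and would bound a disc too. This is excluded. Theorem \ref{T1} is proved.

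\section{Corollaries and sharpness}

\subsubsection*{Proof of Corollary \ref{C1}}

\bul The upper bound for $d_T$ is Theorem \ref{T1} with $N=0$. Conversely, a $K$-quasiconformal homeomorphism that fixes $\Gamma$ gives $K^{-1}\Lambda\leqslant\Lambda'\leqslant K\Lambda$. Hence $t\leqslant C(K-1)$, which is the lower bound.

\bul Let $\iota:M\to\inte M$ be the time $t$ flow of a fixed smooth vector field that points inward on $\Gamma$. Extend the Beltrami coefficient of $\beta\circ\iota^{-1}$ by zero to a coefficient $\mu=O(t)$ on $M$. Then $M_\mu$ is $M'$ with a collar welded on by a smooth diffeomorphism.

In the smooth metric, $\bar\partial$ has a bounded right inverse $L_4(M)\to W^{1,4}(M)$. So the Neumann series gives a solution of $\bar\partial\mE_1=\mu\,\partial\mE_1$ with $\|\mE_1-\mE\|_{W^{1,4}}\leqslant C_\mE t$. On each disc of radius $ct$ centered in $\iota(M)$, the oscillation of $\mE_1-\mE$ is $O(t^{3/2})$, by Morrey's inequality. By Rouch\'e's theorem, some component of $\mE_1$ has local degree one at the center of that disc. Therefore $\mE':=\mE_1\circ\iota\circ\beta^{-1}$ is a holomorphic immersion of $M'$. It satisfies $|\mE'\circ\beta-\mE|\leqslant C_\mE t$.

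\subsubsection*{Proof of Corollary \ref{C2}}

Put $\lambda=t^{-1/(8k)}$. Enlarge the discs of Theorem \ref{T1} to the common radius $r=C\sqrt{kt}$. If two of the discs meet after dilation by the factor $\lambda$, discard one of the two and multiply all the radii by $3\lambda$. The original discs remain covered. After fewer than $2k$ steps, the dilated discs are disjoint. Their radii are at most $(3\lambda)^{2k}r$, which is small when $t\leqslant c^k$.

The $\beta$-images of the annuli between the discs and their dilations have modulus at least $c\log\lambda$. Their cores are not contractible, by the last argument of Section \ref{S5}. They stay non-contractible in the double. By the Schwarz lemma, the core of an annulus of modulus $m$ is then homotopic to a geodesic of length at most $\pi/m$.

\subsubsection*{Proof of Theorem \ref{T3}}

Here the constants may depend on $C_0$.

\step1 Fix a torus $T$ with one boundary circle, and with a collar identified conformally with $\{1/2\leqslant|\zeta|\leqslant1\}$. Let $z_1,\dots,z_k$ be $k$ points of the lattice $s\mathbb Z^2$ nearest to the origin, where $s=1/(100\sqrt k)$. Every point of a fixed disc $\{|z|\leqslant c_0\}$ is within distance $s$ of some $z_i$. Put $r=c_1s\sqrt t$, so that $kr$ is a constant multiple of $\sqrt{kt}$. Form $M'$ by replacing each disc $\{|z-z_i|<r\}$ with a copy of $T$, using $z=z_i+r\zeta$.

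Extend $\zeta$ to a fixed smooth map of $T$ into the closed unit disc. This defines a map $P:M'\to M$ that is the identity outside the tori. For harmonic $u$, with $\cD=\|du\|^2$,
$$\|d(u\circ P)\|^2\leqslant\cD+Ckr^2\sup_{|z|\leqslant1/2}|du|^2 .$$
So $M'\in\mathbb M_t$ if $c_1$ is small. We also have $\cD=\int d\hat u\wedge d(u^*\circ P)\leqslant\|d\hat u\|\,\|d(u^*\circ P)\|$. Together, these bounds give $|((\Lambda'-\Lambda)f,f)|\leqslant Ct\|f\|_{L_2}^2$. This implies the stated bound for $\Lambda'-\Lambda$.

\step2 Suppose that $L:=\rad\{D_j\}\leqslant\varepsilon\min\{1,kr\}$, with $\varepsilon$ small. Let $\Omega$ be the complement of the discs, and put $\phi=P\circ\beta$. Take $\tilde u^*$ from Lemma \ref{Ldisc},\,ii. Then
$$\int_\Omega d(u\circ\phi)\wedge d\tilde u^*=\cD,\qquad\|d(u\circ\phi)\|_\Omega^2\leqslant(1+Ct)\cD,\qquad\|d\tilde u^*\|^2\leqslant(1+CL)\cD .$$
As in step 3 of Lemma \ref{Len}, it follows that $\|d(u\circ\phi-u)\|^2_\Omega\leqslant C(t+L)\cD$. Apply this to the real and imaginary parts of $z$ and $z^2$, and use
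$$2(\phi-z)\,dz=d(\phi^2-z^2)-2\phi\,d(\phi-z).$$
In the Euclidean metric, which we use from now on, we obtain $\|\phi-z\|^2_{H^1(\Omega)}\leqslant C(t+L)$.

\step3 Fix a small $\theta>0$, and let $t$ and $\varepsilon$ be small in terms of $\theta$. Consider the squares of side $10s$ centered at those $z_i$ for which $|z_i|\leqslant c_0/2$. There are at least $ck$ of them, and they have bounded overlap. The discs of radius greater than $s$ meet at most $CL^2k$ of these squares. By Chebyshev's inequality, one of the squares, $Q$, with center $z_i$, satisfies
$$L_Q\leqslant\theta r,\qquad\|\phi-z\|_{H^1(Q\cap\Omega)}\leqslant\theta s .$$
Here $L_Q$ is the sum of the radii of the discs that meet $Q$.

Call a horizontal or vertical segment across $Q$ {\it good} if it misses the discs and $\phi-z$ oscillates on it by at most $\sqrt\theta s$. All segments except a fraction $O(\sqrt\theta)$ are good. Good segments of different directions intersect. So on their union $\phi-z=\zeta_0+O(\sqrt\theta s)$, where $\zeta_0$ is a constant, and $\zeta_0=O(\sqrt\theta)$ by the $L_2$-bound.

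Choose $z_l$ within distance $s$ of $z_i+\zeta_0$. Form two rectangles from good segments, close to the squares with center $z_l-\zeta_0$ and half-sides $s/8$ and $s/3$. The $\beta$-image of the boundary of each rectangle bounds a one-holed torus in
$$T_l:=P^{-1}\{|z-z_l|<s/2\}.$$
The part of $\Omega$ inside the rectangle is mapped into that torus. A torus is not planar, so the smaller rectangle contains a disc $D_j$ for which $\beta(\partial D_j)$ is not contractible.

\step4 Consider the circles concentric with $D_j$, of radius less than $s/6$, that miss all the discs. The excluded radii have measure at most $2L_Q$. So this family has modulus at least $\frac1{2\pi}\log\frac s{12L_Q}$. The images of these circles are non-contractible loops in $T_l$.

The family of all such loops has modulus at most $\frac1{2\pi}\log\frac sr+C$. To see this, take the metric $|dz|/(2\pi|z-z_l|)$ on the annulus $\{r/2<|z-z_l|<s/2\}$. Add to it a fixed metric on $T$ in which all non-contractible loops, and all arcs that cross the collar, have length at least 1. The sum is admissible. By quasi-invariance of the modulus,
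$$\log\frac s{12L_Q}\leqslant(1+C_0t)\Big(\log\frac sr+C\Big).$$
Since $t\log(s/r)$ is bounded, we get $L_Q\geqslant c'r$, with $c'$ independent of $\theta$. For small $\theta$ this contradicts step 3. Theorem \ref{T3} is proved.

\bul Orientability of both surfaces is used from (\ref{dbar}) onward. The non-orientable case, for which \cite{K2} gives the rate $t^{1/3}$ when the topology is fixed, is not covered by these arguments.

\end{document}
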